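\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\lin}{{\rm lin}}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\newcommand{\Note}{\underbar{Note}{\hskip 0.1in}}

\title{OPTIMAL SPECTRAL ENCLOSURES\\ WITH SEVERAL GAPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

When a self-adjoint operator $M$ is truncated to a finite-dimensional
subspace $\cL$, the resulting matrix may have eigenvalues where $M$ has
no spectrum. A standard remedy is to compute the matrix of $M^2$ on
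$\cL$ as well as that of $M$. Davies and Plum, \cite[Theorem 11]{dp},
proved that two ways of using these matrices give identical bounds on an
eigenvalue which is known to be alone in an interval. One is the
geometrical method of Davies, \cite{dav}, and the other is the version
of Lehmann's method due to Zimmermann and Mertins, \cite{zm}.

Both methods, and their later extensions, examine one interval at a
time. In this paper the interval is replaced by an arbitrary bounded
open set, such as a union of several gaps. Our main result is that a
geometrical method based on coupled residuals is equivalent to an
algebraic one, and that the enclosure which they produce is the best
that can be extracted from the two matrices (Theorems \ref{alt},
\ref{incl} and \ref{main}). For a single interval this enclosure is that
of \cite{dp}. For two intervals it can already be shorter by an
arbitrarily large factor.

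We also find exactly how much can be lost by treating $N$ intervals
separately (Theorems \ref{gain} and \ref{sharp}). Suppose that $N$ of
the intervals supplied by Davies' method are contracted about their
centres by factors $c_1,\ldots,c_N$, and that the resulting intervals
are disjoint. The two matrices can guarantee that their union meets the
spectrum only if
\[
c_1^2+\cdots+c_N^2\geq 1,
\]
and for any factors satisfying the strict inequality there is an example
in which they do. The same condition yields an extension of Krein's
theorem on symmetric operators from one gap to any number of gaps.

\section{Formulation of the Problem}

Let $M$ be a self-adjoint operator, not necessarily bounded, on a
complex Hilbert space $\cH$. Inner products are linear in the first
variable. Let $\cL\subseteq\Dom(M)$ have the orthonormal basis
$v_1,\ldots,v_n$. The \emph{data} are the matrices
\[
A_0=I,\qquad (A_1)_{ab}=\langle Mv_b,v_a\rangle,\qquad
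(A_2)_{ab}=\langle Mv_b,Mv_a\rangle .
\]
A self-adjoint operator $M'$ on some Hilbert space containing $\cL$ is
called \emph{consistent} if $\cL\subseteq\Dom(M')$ and $M'$ has the same
data as $M$. We call it a consistent matrix if the space is
finite-dimensional. Any conclusion drawn from the data alone must apply
to all consistent operators. We therefore say that a compact set
$C\subseteq\R$ is an \emph{inclusion set} if it meets the spectrum of
every consistent operator.

\begin{lemma}\label{iso}
If $M'$ is consistent then $f+Mg\mapsto f+M'g$, where $f,g\in\cL$, is a
well-defined isometry on $\cL+M\cL$.
\end{lemma}

\Proof The expansion of $\|f+Mg\|^2$ involves only the data.

\medskip
The method of Davies rests on the function
\[
F_n(s)=\min\{\|Mf-sf\|: f\in\cL,\ \|f\|=1\}
\]
and on Weinstein's observation that $[s-F_n(s),s+F_n(s)]$ is an
inclusion set. Suppose that $(\nu,\mu)$ contains exactly one point $m$
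of $\Spec(M)$, and put
\[
\tau^+=\max_{0\neq f\in\cL}\frac{\langle (M-\nu)f,f\rangle}{\|(M-\nu)f\|^2},
\qquad
\tau^-=\min_{0\neq f\in\cL}\frac{\langle (M-\mu)f,f\rangle}{\|(M-\mu)f\|^2}.
\]
Whenever these numbers are mentioned we assume, as in \cite{dp}, that
$\nu$ and $\mu$ are not eigenvalues and that $\tau^-<0<\tau^+$. The
Zimmermann--Mertins bounds are
\begin{equation}\label{ZM}
\mu+1/\tau^-\leq m\leq\nu+1/\tau^+ .
\end{equation}
The theorem of Davies and Plum identifies them with $t-F_n(t)$ and
$s+F_n(s)$, where $F_n(t)=\mu-t$ and $F_n(s)=s-\nu$. We need their
calculation in the following form.

\begin{lemma}\label{DP}
If $\nu<x<\mu$ then the following are equivalent.

(i) $x\leq\nu+1/\tau^+$;

(ii) $\langle (M-\nu)f,(M-x)f\rangle\geq 0$ for all $f\in\cL$;

(iii) $F_n((\nu+x)/2)\geq (x-\nu)/2$.

\noindent Similarly $x\geq\mu+1/\tau^-$ is equivalent to (ii) with $\mu$
in place of $\nu$, and to $F_n((x+\mu)/2)\geq(\mu-x)/2$.
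\end{lemma}

\Proof The expression in (ii) equals both
\[
\|(M-\nu)f\|^2-(x-\nu)\langle (M-\nu)f,f\rangle
\]
and
\[
\|(M-\tfrac{\nu+x}{2})f\|^2-(\tfrac{x-\nu}{2})^2\|f\|^2 .
\]
The same identities hold with $\mu$ in place of $\nu$.

\medskip
Earlier work on our problem is of two kinds. The first concerns a single
interval. Lehmann, \cite{le}, showed that his intervals are optimal
among intervals. Barrenechea, Boulton and Boussa\"{\i}d, \cite{bbb},
extended the theorem of Davies and Plum to several eigenvalues counted
with multiplicity, and obtained rates of convergence; see also
\cite{bh}. The bounds in these papers are still Lehmann bounds.

The second kind treats gaps as part of extension theory or of the moment
problem. Krein, \cite{kr}, proved that one gap of a symmetric operator
can be preserved in a self-adjoint extension. Scalar moment problems
with gaps are studied in \cite{kn}, and function-theoretic criteria for
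operators and matrix measures are given in \cite{dm,zag}. The closest
recent work is that of Jindal and Zalar, \cite{jz}, following \cite{sz}.
They obtain sum of squares certificates of bounded degree for matrix
polynomials which are non-negative on a finite union of intervals. They
also show that certificates which do not raise the degree exist only for
a short list of sets, none of which has two separated bounded gaps. One
should therefore expect the single interval methods to lose something.
What we add is an explicit family of residual tests which loses nothing,
for any number of gaps, together with the sharp bound on the loss.

Throughout the paper the spectrum is regarded as a set. In contrast with
\cite{bbb}, we neither assume nor deduce anything about multiplicities.

\section{Reality of the Loss}\label{real}

Let $M$ be the diagonal matrix with entries $0,2,4$, let $g=(1,1,1)$ and
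let $\cL=\lin\{g,Mg\}$. The eigenvalues of the truncation are
$2\pm\sqrt{8/3}$, and the larger one is spurious. Suppose we know that
$(2,4)$ contains no spectrum and that $(-1,1)$ contains exactly one
point $m$ of the spectrum. With $\nu=-1$ and $\mu=1$, the determinants
of the two forms in Lemma \ref{DP} are constant multiples of
$19x^2-88x+60$ and $5x^2-16x-12$. The bounds (\ref{ZM}) are therefore
\[
-0.627\ldots=\frac{8-\sqrt{124}}{5}\leq m\leq
\frac{44-\sqrt{796}}{19}=0.830\ldots
\]
They make no use of the gap $(2,4)$.

In fact the information available determines $m$ exactly. Let $M'$ be a
consistent operator with the stated spectral properties, and let $m'$ be
its eigenvalue in $(-1,1)$. Since $Mg\in\cL$, Lemma \ref{iso} shows that
$M'g=Mg$, and then that the spectral measures of $g$ for $M$ and $M'$
have the same moments up to order four. The polynomials
\begin{equation}\label{quartic}
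p_\pm(y)=(y\pm 1)(y-m')(y-2)(y-4)
\end{equation}
are non-negative on $\Spec(M')$. Hence
\[
0\leq\langle p_\pm(M)g,g\rangle=\mp 8m'
\]
and $m'=0$. Thus knowing that one eigenvalue of the truncation is
spurious can sharpen the bounds on a genuine eigenvalue elsewhere.

This argument belongs to the scalar theory of \cite{kn}, and it depends
on $\cL$ being a Krylov subspace. Our task is to find a substitute which
works for every $\cL$.

\section{Tests of Higher Order}

Matrices act on columns of vectors of $\cH$ in the usual way, $M$ acts
on each entry of a column, and $\|f\|^2=\sum_i\|f_i\|^2$. A \emph{test
of order $k$} consists of a real diagonal matrix $\Sigma$ with entries
$\sigma_1,\ldots,\sigma_k$, a complex $k\times l$ matrix $V$, and
columns $f\in\cL^k$ and $w\in\cH^l$, such that
\begin{equation}\label{test}
(M-\Sigma)f=Vw,\qquad \|w\|\leq\|f\|,\qquad f\neq 0 .
\end{equation}
We associate with it the compact set
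\[
Z=\{\sigma_1,\ldots,\sigma_k\}\cup
\{x\in\R:\|(x-\Sigma)^{-1}V\|\geq 1\},
\]
where the norm is the operator norm. For each $\eta\in\C^l$ the function
\begin{equation}\label{convex}
\|(x-\Sigma)^{-1}V\eta\|^2=\sum_{i=1}^k\frac{|(V\eta)_i|^2}{(x-\sigma_i)^2}
\end{equation}
is convex on every interval not containing a $\sigma_i$, and strictly
convex unless $V\eta=0$. Hence $Z$ is a union of at most $k$ intervals.
The next lemma is a version of Weinstein's for several vectors, in the
spirit of the residual bounds of Davis and Kahan, \cite{dk}.

\begin{lemma}\label{wein}
The set $Z$ of any test is an inclusion set.
\end{lemma}

\Proof Projecting the entries of $w$ onto $\cL+M\cL$ preserves
(\ref{test}). By Lemma \ref{iso} any consistent operator $M'$ then
satisfies (\ref{test}) with the same $\Sigma$, $V$ and $f$, and with the
image $w'$ of $w$. Suppose that $\Spec(M')$ does not meet $Z$. The
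function $\varphi(x)=(x-\Sigma)^{-1}V$ is continuous on $\Spec(M')$, has
norm less than $1$ there, and vanishes at infinity. The supremum
$\gamma$ of its norm on $\Spec(M')$ is therefore less than $1$. Since
$f=\varphi(M')w'$, the spectral theorem gives
$\|f\|\leq\gamma\|w'\|<\|f\|$, which is impossible.

\medskip
If $k=l=1$, $V=F_n(\sigma_1)$ and $f$ is a minimizer for
$F_n(\sigma_1)$, one obtains a test whose set is
$[\sigma_1-F_n(\sigma_1),\sigma_1+F_n(\sigma_1)]$. So Davies' method
uses the tests of order one. Tests of higher order are computed in much
the same way. Given $\Sigma$ and an invertible $k\times k$ matrix $V$,
put $\Gamma=(VV^*)^{-1}$. The least value of $\|w\|^2/\|f\|^2$ subject
to $(M-\Sigma)f=Vw$ is the smallest eigenvalue $\lambda$ of the
$kn\times kn$ matrix with blocks
\[
\Gamma_{ij}\,\{A_2-(\sigma_i+\sigma_j)A_1+\sigma_i\sigma_jA_0\},
\]
and replacing $V$ by $\lambda^{1/2}V$ produces a test.

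\section{Completeness of the Tests}

We now prove that there are no inclusion sets besides those which
contain some $Z$. The main step is the following lemma. It shows that a
monic Hermitian quadratic polynomial, whether or not it is non-negative,
can be written as
\[
x^2-2xX+Y=(x-T)^*(x-T)-V^*V
\]
with the rows of $V$ being left eigenvectors of $T$ for real
eigenvalues. It may be regarded as an indefinite form of the matrix
Fej\'er--Riesz theorem in degree two.

\begin{lemma}\label{fact}
Let $X$ and $Y$ be Hermitian $n\times n$ matrices. There exist an
$n\times n$ matrix $T$, an integer $k$ with $0\leq k\leq n$, a
$k\times n$ matrix $V$ of rank $k$ and a real diagonal $k\times k$
matrix $\Sigma$ such that
\[
T+T^*=2X,\qquad T^*T-V^*V=Y,\qquad VT=\Sigma V .
\]
\end{lemma}

\Proof Given a positive definite matrix $G$, let $T_0$ be the unique
solution of $GT_0+T_0G=2XG$; it depends continuously on $G$. In an
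orthonormal basis in which $G$ is diagonal, with entries $g_a$, we have
\[
(T_0)_{ab}=\frac{2g_b}{g_a+g_b}X_{ab}.
\]
It follows that $T_0+T_0^*=2X$, that $GT_0$ is Hermitian, and that
$\|T_0\|\leq c$, where $c$ is twice the Hilbert--Schmidt norm of $X$.
Fix $\eps\in(0,1]$ and put $T(G)=T_0+i\eps G^{-1}$. Then $T=T(G)$
satisfies
\begin{equation}\label{approx}
T+T^*=2X,\qquad GT-T^*G=2i\eps I .
\end{equation}
Moreover, if $Gu=gu$ and $\|u\|=1$ then
\begin{equation}\label{size}
\eps/g-c\leq\|Tu\|\leq\eps/g+c .
\end{equation}

Put $R=(1+c)^2+\|Y\|$, and choose $\delta\in(0,1)$ so small that
\[
\eps/\delta-c\geq(1+\|Y\|)^{1/2}.
\]
Let $\kappa(t)=\min\{R,\max\{\delta,t\}\}$. The map
\[
G\mapsto\kappa\left(T(G)^*T(G)-Y\right)
\]
takes the compact convex set $\{G:\delta I\leq G\leq RI\}$ continuously
into itself. By Brouwer's theorem it has a fixed point $G$. Write
$T=T(G)$, and let $u$ be a unit eigenvector of $T^*T-Y$ with eigenvalue
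$t$. Then
\[
Gu=\kappa(t)u,\qquad t=\|Tu\|^2-\langle Yu,u\rangle .
\]
If $t<\delta$ then $\kappa(t)=\delta$, and (\ref{size}) gives $t\geq 1$.
If $t>R$ then $\kappa(t)=R\geq 1$, and (\ref{size}) gives $t\leq R$.
Both cases are contradictory, so $\kappa(t)=t$ for every eigenvalue.
Hence $G=T^*T-Y$.

We have $\|G\|\leq R$ and $\|T\|^2\leq R+\|Y\|$, where $R$ does not
depend on $\eps$. Letting $\eps\to 0$ along a suitable sequence in
(\ref{approx}), we obtain $T$ and $G\geq 0$ such that
\[
T+T^*=2X,\qquad T^*T-G=Y,\qquad GT=T^*G .
\]
Write $G=V^*V$, where $V$ is $k\times n$ and has rank $k$. The last
identity shows that $\Ker(V)=\Ker(G)$ is invariant under $T$, so
$VT=\Sigma V$ for some $k\times k$ matrix $\Sigma$. The same identity
now reads $V^*\Sigma V=V^*\Sigma^*V$, so $\Sigma$ is Hermitian. We make
$\Sigma$ diagonal by multiplying $V$ on the left by a unitary matrix.

\medskip
The algebraic counterpart of the tests is the system
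\begin{equation}\label{mom}
A_0=\sum_iB_i,\qquad A_1=\sum_ix_iB_i,\qquad
A_2=\sum_ix_i^2B_i+B_\infty .
\end{equation}
A solution consists of finitely many real numbers $x_i$, called the
nodes, and positive semidefinite matrices $B_i$ and $B_\infty$.

\begin{theorem}\label{alt}
If $\Omega\subseteq\R$ is bounded and open then the following are
equivalent.

(i) No test has $Z\subseteq\Omega$.

(ii) No test with $k\leq l=n$ has $Z\subseteq\Omega$.

(iii) The system (\ref{mom}) has a solution with no node in $\Omega$.

(iv) For every compact $C\subseteq\Omega$ there is a consistent matrix
with no spectrum in $C$.
\end{theorem}

\Proof Lemma \ref{wein} shows that (iv) implies (i), and (i) obviously
implies (ii).

Assume (iii), and identify $\cL$ with $\C^n$. The map
$W\xi=(B_i^{1/2}\xi)_i$ is an isometry of $\cL$ into
$\cH'=\bigoplus_i\C^n$. Let $D=\bigoplus_ix_iI$, and for real $t$ define
\[
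M_t=\begin{pmatrix}D&WB_\infty^{1/2}\\ B_\infty^{1/2}W^*&tI\end{pmatrix}
\]
on $\cH'\oplus\C^n$. If we identify $\xi$ with $(W\xi,0)$ then
$M_t\xi=(DW\xi,B_\infty^{1/2}\xi)$, so $M_t$ is consistent by
(\ref{mom}). The inverses of $D-y$ are uniformly bounded for $y\in C$.
If $t$ is large, the Schur complement $D-y-(t-y)^{-1}WB_\infty W^*$ is
therefore invertible for all $y\in C$. This proves (iv).

It remains to construct a test as in (ii) when (iii) is false. Put
$K=\R\setminus\Omega$. The triples of matrices which can be written in
the form (\ref{mom}) with nodes in $K$ form a convex cone $\cK$. It is
generated by the triples
\[
(1+x^2)^{-1}(B,xB,x^2B)\quad\mbox{and}\quad(0,0,B),
\]
where $x\in K$, $B\geq 0$ and ${\rm tr}(B)=1$. These form a compact set,
on which the traces of the first and third entries add up to $1$. Hence
$\cK$ is closed.

Since the data do not lie in $\cK$, some real linear functional is
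non-negative on $\cK$ and negative on the data. In other words there are
Hermitian matrices $P_0,P_1,P_2$ such that $P_2\geq 0$,
\[
P(x)=P_0+xP_1+x^2P_2\geq 0
\]
for all $x\in K$, and
\[
\Lambda=\sum_{p=0}^2\sum_{a,b}(P_p)_{ab}(A_p)_{ab}<0 .
\]
By adding a small multiple of $I$ to $P_0$ and $P_2$ we may assume that
$P_2$, and $P(x)$ for all $x\in K$, are positive definite. If $v$ is the
column with entries $v_1,\ldots,v_n$ then
\[
\Lambda=\langle P_0v,v\rangle+\langle P_1Mv,v\rangle
+\langle P_2Mv,Mv\rangle .
\]
This expression is unchanged if we replace $v$ by $P_2^{1/2}v$ and $P$
by $P_2^{-1/2}PP_2^{-1/2}$. We may therefore assume that $P_2=I$. Lemma
\ref{fact} now gives
\[
P(x)=(x-T)^*(x-T)-V^*V,\qquad VT=\Sigma V .
\]
Put $f=Vv$ and $w=Mv-Tv$. Then
\[
(M-\Sigma)f=VMv-VTv=Vw,
\]
and the symmetry of $M$ yields
\[
\|w\|^2-\|f\|^2=\Lambda<0 .
\]
In particular $k\geq 1$, and we have a test with $k\leq l=n$.

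Finally let $x\in K$. Since $P(x)$ is positive definite, $x-T$ is
invertible and $\|V(x-T)^{-1}\|<1$. The matrix $(x-\Sigma)V=V(x-T)$ has
rank $k$, so $x$ is not one of the $\sigma_i$, and
\[
\|(x-\Sigma)^{-1}V\|=\|V(x-T)^{-1}\|<1 .
\]
Hence $Z\subseteq\Omega$.

\medskip
\Note If $\Omega$ is a finite union of intervals, the degree bounds of
\cite{jz} turn the search for $P$ into a semidefinite programme. However
a test is found, it can be verified directly from (\ref{test}).

\begin{theorem}\label{incl}
A compact set $C$ is an inclusion set if and only if it contains the set
$Z$ of some test of order at most $n$.
\end{theorem}

\Proof One implication is Lemma \ref{wein}. Conversely let $C$ be an
inclusion set, and put $\Omega_\eps=\{x:\dist(x,C)<\eps\}$ for
$0<\eps<1$. Condition (iv) of Theorem \ref{alt} fails for $\Omega_\eps$,
so there is a test with $k\leq l=n$ and $Z\subseteq\Omega_\eps$. We may
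assume that $\|f\|=1$ and that the entries of $w$ lie in the
finite-dimensional space $\cL+M\cL$. The matrices $\Sigma$ are bounded
as $\eps\to0$, and so are the $V$, because $\|V\|\leq\|x_0-\Sigma\|$ for
any fixed $x_0\notin\Omega_1$.

Along some sequence $\eps\to 0$ the order is constant and the tests
converge. The limit is a test such that every $\sigma_i$ lies in $C$ and
\[
\|(x-\Sigma)^{-1}V\|\leq 1
\]
for all $x\notin C$. If equality held at some $x\notin C$, there would
be a unit vector $\eta$ for which (\ref{convex}) has a local maximum
equal to $1$ at $x$. This contradicts strict convexity. Hence
$Z\subseteq C$.

\section{Optimal Bounds on an Eigenvalue}

We can now extend the theorem of Davies and Plum. Our hypothesis is that
a given bounded open set $\Omega$ contains exactly one point $m$ of
$\Spec(M)$. Typically one component of $\Omega$ contains $m$ and the
others are known gaps. We define $E$ to be the set of those $x\in\Omega$
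which belong to $Z$ for every test with $Z\subseteq\Omega$.

\begin{theorem}\label{main}
We have $m\in E$, and tests of order at most $n$ suffice to define $E$.
For $x\in\Omega$ the following are equivalent.

(i) $x\in E$.

(ii) The system (\ref{mom}) has a solution with no node in
$\Omega\setminus\{x\}$.

(iii) For every compact $C\subseteq\Omega\setminus\{x\}$ there is a
consistent matrix with no spectrum in $C$.

\noindent If $m\in(\nu,\mu)\subseteq\Omega$ then
\begin{equation}\label{comp}
E\cap(\nu,\mu)\subseteq[\mu+1/\tau^-,\,\nu+1/\tau^+]\cap(\nu,\mu),
\end{equation}
with equality if $\Omega=(\nu,\mu)$.
\end{theorem}

\Proof Each $Z\subseteq\Omega$ meets $\Spec(M)$ by Lemma \ref{wein}, and
so contains $m$. A point $x\in\Omega$ lies in $E$ if and only if no test
has $Z\subseteq\Omega\setminus\{x\}$. The statement about the order and
the equivalences are thus obtained by applying Theorem \ref{alt} to
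$\Omega\setminus\{x\}$.

If $\nu+1/\tau^+<x<\mu$ then Lemma \ref{DP} provides a test of order one
with $Z\subseteq(\nu,x)$, so $x\notin E$. The lower bound is treated in
the same way, and (\ref{comp}) follows.

Now let $\Omega=(\nu,\mu)$, and let $x$ belong to the right-hand side of
(\ref{comp}). We verify (ii) by what is essentially Lehmann's
construction. After a translation we may assume that $x=0$, so that
$\nu<0<\mu$. Lemma \ref{DP} gives
\[
\nu^{-1}\|Mf\|^2\leq\langle Mf,f\rangle\leq\mu^{-1}\|Mf\|^2
\]
for all $f\in\cL$. Let $Q$ be the orthogonal projection onto $M\cL$, and
define $H$ on $M\cL$ by $HMf=Qf$. This is legitimate because
$\langle f,Mg\rangle=\langle Mf,g\rangle$ for $f,g\in\cL$. The operator
$H$ is self-adjoint, and $\nu^{-1}\leq H\leq\mu^{-1}$. Let $\Pi_\lambda$
be the projection onto $\Ker(H-\lambda)$.

For each eigenvalue $\lambda\neq 0$ we take the node $1/\lambda$, which
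is not in $(\nu,\mu)$, and the matrix of the form
$\lambda^2\|\Pi_\lambda Mf\|^2$ on $\cL$. We add the node $0$ with the
form $\|f-Qf\|^2$, and let $B_\infty$ be the matrix of $\|\Pi_0Mf\|^2$.
The three right-hand sides in (\ref{mom}) then represent
\[
\|HMf\|^2+\|f-Qf\|^2=\|f\|^2,\qquad
\langle HMf,Mf\rangle=\langle f,Mf\rangle,\qquad \|Mf\|^2,
\]
as required.

\medskip
Condition (iii) expresses the optimality of $E$. No point of $E$ can be
excluded by an argument which uses only the data and which survives an
arbitrarily small weakening of the prior information. If $B_\infty=0$ in
(ii), the proof of Theorem \ref{alt} shows that no weakening is needed.

In the example of Section \ref{real}, with $\Omega=(-1,1)\cup(2,4)$, one
has $E=\{0\}$. Indeed $E\subseteq(-1,1)$, because Lemma \ref{DP}
provides a test of order one inside that interval. If $x\in E$, we use
(iii) and repeat the argument based on (\ref{quartic}), with $m'=x$ and
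with each pair of zeros moved inwards by $\eps$. Letting $\eps\to0$
gives $x=0$. So the inclusion (\ref{comp}) may replace an interval by a
single point.

\medskip
\Note Several eigenvalues are handled by applying Theorem \ref{alt} to
$\Omega\setminus\{m_1,\ldots,m_R\}$. A configuration is possible, in the
sense of (iii), if and only if it meets every $Z\subseteq\Omega$. One
may also wish to include a half-line in $\Omega$, for example when $M$
is known to be non-negative. For this one chooses a real
$\rho\notin\overline{\Omega}$ which is not an eigenvalue, and works with
$(M-\rho)^{-1}$ and $(M-\rho)\cL$. The image of $\Omega$ is then
bounded, and the new data can be computed from $A_0$, $A_1$ and $A_2$.

\section{The Size of the Improvement}

We next compare arbitrary inclusion sets with those given by $F_n$. We
use Krein's theorem, \cite{kr}, in the following form. If $H_0$ is a
bounded linear map from a closed subspace of $\cH$ into $\cH$, and
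$\langle H_0u,u\rangle$ is real for all $u$ in that subspace, then $H_0$
has a self-adjoint extension to $\cH$ with the same norm.

\begin{theorem}\label{gain}
Let $C$ be the union of the disjoint intervals $[s_j-d_j,s_j+d_j]$,
where $1\leq j\leq N$ and $d_j>0$, and put
\[
c_j=d_j/F_n(s_j)\in(0,\infty].
\]
If $\max_jc_j\geq 1$ then $C$ is an inclusion set. If $C$ is an
inclusion set then
\begin{equation}\label{l2}
\sum_{j=1}^Nc_j^2\geq 1 .
\end{equation}
\end{theorem}

\Proof The first statement is Weinstein's. Suppose that $C$ is an
inclusion set but that $\sum_jc_j^2<1$. By Theorem \ref{incl} there is a
test with $Z\subseteq C$. We increase the $d_j$ slightly, keeping the
intervals disjoint and the sum less than $1$, so that $Z$ lies in the
interior of $C$. Let $\Sigma_j$, $V_j$ and $f^{(j)}$ be the parts of
$\Sigma$, $V$ and $f$ which correspond to those $\sigma_i$ lying in the
$j$th interval. We claim that
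\begin{equation}\label{claim}
\|f^{(j)}\|\leq c_j\|w\| .
\end{equation}
Squaring and adding then gives $\|f\|^2\leq\sum_jc_j^2\|w\|^2<\|f\|^2$,
which is the required contradiction.

To prove (\ref{claim}) we translate so that $s_j=0$, and write $d=d_j$
and $r=F_n(0)$. Note that $r>d$. The map $Mg\mapsto g$ on $M\cL$ is
symmetric and has norm $1/r$. Let $H$ be a self-adjoint extension of it
with the same norm. Applying $H$ to the equation
$(M-\Sigma_j)f^{(j)}=V_jw$, we obtain
\[
(I-H\Sigma_j)f^{(j)}=HV_jw .
\]
Since $\|\Sigma_j\|<d<r$, this may be written as $f^{(j)}=\psi(H)w$,
where
\[
\psi(\lambda)=\lambda(I-\lambda\Sigma_j)^{-1}V_j .
\]
For any unit vector $\eta$ the function
\[
\chi(\lambda)=\|(I-\lambda\Sigma_j)^{-1}V_j\eta\|^2
\]
is convex on $[-1/d,1/d]$, being a non-negative combination of the
functions $(1-\lambda\sigma_i)^{-2}$. The points $\pm d$ are not in $Z$,
so
\[
\chi(\pm 1/d)=d^2\|(\pm d-\Sigma_j)^{-1}V_j\eta\|^2
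\leq d^2\|(\pm d-\Sigma)^{-1}V\|^2\leq d^2 .
\]
Hence $\chi\leq d^2$ throughout the interval. It follows that
$\|\psi(\lambda)\|\leq d/r=c_j$ for $|\lambda|\leq 1/r$, and
(\ref{claim}) is a consequence of the spectral theorem.

\medskip
In particular, every inclusion set made up of $N$ intervals has a
component which, after being dilated about its centre by $\sqrt{N}$, is
detected by $F_n$. For $N=1$ we recover the optimality of the methods of
\cite{dav,zm} among intervals. A sum of squares condition also governs
the commuting dilations of self-adjoint contractions studied by Passer,
Shalit and Solel, \cite{pss}, although their problem and their proof are
different.

Theorem \ref{gain} does not involve the dimension of $\cL$, and this
allows one to pass to a limit. The case of one interval in the next
theorem is due to Krein, \cite{kr}. The passage from matrices to
operators is a standard compactness argument, as in \cite{pss}.

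\begin{theorem}\label{krein}
Let $S$ be a densely defined symmetric operator on $\cH$, and let
$J_j=(s_j-d_j,s_j+d_j)$ be a finite or countable family of disjoint
intervals. Suppose that $r_j>0$, that
\[
\|(S-s_j)f\|\geq r_j\|f\|
\]
for all $f\in\Dom(S)$ and all $j$, and that $\sum_jd_j^2/r_j^2\leq 1$.
Then $S$ has a self-adjoint extension, acting in a Hilbert space
containing $\cH$, whose spectrum meets none of the $J_j$.
\end{theorem}

\Proof Consider the pairs $\alpha=(\cL,C)$, directed by inclusion, in
which $\cL$ is a non-zero finite-dimensional subspace of $\Dom(S)$ and
$C$ is a finite union of closed intervals, concentric with and contained
in distinct $J_j$. The restriction of $S$ to $\cL$ has a bounded
self-adjoint extension, and $F_n(s_j)\geq r_j$. By Theorem \ref{gain}
there is a consistent operator $M_\alpha$ with no spectrum in $C$. Put
$U_\alpha=(M_\alpha-i)(M_\alpha+i)^{-1}$, and let $W_\alpha$ be the
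orthogonal projection of $\cH$ onto $\cL+S\cL$ followed by the isometry
of Lemma \ref{iso}.

The maps $\Phi_\alpha(\varphi)=W_\alpha^*\varphi(U_\alpha)W_\alpha$,
defined for continuous functions $\varphi$ on the unit circle, are
positive and contractive. A subnet converges pointwise, in the weak
operator topology, to a positive map $\Phi$. We have $\Phi(1)=I$ because
$\Dom(S)$ is dense, and
\[
\Phi(z)(S+i)f=(S-i)f
\]
for all $f\in\Dom(S)$, where $z$ is the coordinate function. Also
$\Phi(\varphi)=0$ if $\varphi$ is supported in the image $\Delta$ of
$\bigcup_jJ_j$ under $x\mapsto(x-i)/(x+i)$. By Naimark's dilation
theorem, \cite{pa}, $\Phi(z)$ is the compression to $\cH$ of a unitary
operator $U$ whose spectrum does not meet $\Delta$.

Since $(S+i)f$ and $(S-i)f$ have the same norm, $U(S+i)f=(S-i)f$.
Therefore $2if=(I-U)(S+i)f$, and $\cH$ is orthogonal to $\Ker(I-U)$. The
operator $i(I+U)(I-U)^{-1}$, acting in the orthogonal complement of that
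kernel, is the required extension.

\section{An Example with Parallel Residuals}

We finally show that (\ref{l2}) cannot be improved. The tests of order
one see only the lengths of the residuals, so the extreme case should be
that in which the residuals all point in the same direction.

\begin{theorem}\label{sharp}
Let $\gamma_1,\ldots,\gamma_N$ be positive numbers with
$\sum_j\gamma_j^2>1$. There exist $M$, a subspace $\cL$ of dimension $N$
and an inclusion set $C$ as in Theorem \ref{gain}, such that
$c_j=\gamma_j$ for all $j$.
\end{theorem}

\Proof Let $e_0,\ldots,e_N$ be the standard basis of $\C^{N+1}$ and let
$\cL=\lin\{e_1,\ldots,e_N\}$. Given $L>0$ put $s_j=jL$, and define
\[
Me_0=e_1+\cdots+e_N,\qquad Me_j=s_je_j+e_0\quad(1\leq j\leq N).
\]
If $f=\sum_{i=1}^N\xi_ie_i$ then
\[
\|(M-s_j)f\|^2=L^2\sum_i(i-j)^2|\xi_i|^2+\Big|\sum_i\xi_i\Big|^2 .
\]
Hence $F_n(s_j)\leq 1$, and a normalized minimizer has $|\xi_i|\leq 1/L$
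for $i\neq j$. It follows that $F_n(s_j)\to 1$ as $L\to\infty$. We put
$d_j=\gamma_jF_n(s_j)$, so that the intervals are disjoint for large
$L$.

Let $\beta_j=\gamma_j(\sum_i\gamma_i^2)^{-1/2}$. We obtain a test of
order $N$ by taking $\sigma_j=s_j$, $f_j=\beta_je_j$, $w=e_0$ and $V$
equal to the column with entries $\beta_j$. If $x\notin C$ and $s_j$ is
the nearest centre to $x$ then
\[
\|(x-\Sigma)^{-1}V\|^2=\sum_i\frac{\beta_i^2}{(x-s_i)^2}
\leq\frac{\beta_j^2}{d_j^2}+\frac{4}{L^2}.
\]
As $L\to\infty$ the right-hand side converges to
$(\sum_i\gamma_i^2)^{-1}<1$. For large $L$ we therefore have
$Z\subseteq C$, and $C$ is an inclusion set by Lemma \ref{wein}.

\medskip
Taking all the $\gamma_j$ equal shows that the factor $\sqrt{N}$
following Theorem \ref{gain} is the best possible. The example also
shows how the gain is used. Let $N=2$, let $L$ be large, and suppose
that an operator with these data is known to have no spectrum within a
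distance $\gamma<1$ of $s_2$. It must then have spectrum within a
distance of approximately $\sqrt{1-\gamma^2}$ of $s_1$, whereas
$F_n(s_1)$ is approximately $1$.

\begin{thebibliography}{99}

\bibitem{bbb} G.R. Barrenechea, L. Boulton and N. Boussa\"{\i}d,
Eigenvalue enclosures, arXiv:1306.5354; Local two-sided bounds for
eigenvalues of self-adjoint operators, Numer. Math. 135 (2017) 953--986.

\bibitem{bh} L. Boulton and A. Hobiny, On the quality of complementary
bounds for eigenvalues, arXiv:1311.5181.

\bibitem{dav} E.B. Davies, Spectral enclosures and complex resonances
for general self-adjoint operators, LMS J. Comput. Math. 1 (1998)
42--74.

\bibitem{dp} E.B. Davies and M. Plum, Spectral pollution, IMA J. Numer.
Anal. 24 (2004) 417--438; arXiv:math/0302145.

\bibitem{dk} C. Davis and W.M. Kahan, The rotation of eigenvectors by a
perturbation III, SIAM J. Numer. Anal. 7 (1970) 1--46.

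\bibitem{dm} V.A. Derkach and M.M. Malamud, Generalized resolvents and
the boundary value problems for Hermitian operators with gaps, J. Funct.
Anal. 95 (1991) 1--95.

\bibitem{jz} A. Jindal and A. Zalar, Operator Fej\'er--Riesz theorems
with gaps and degree bounds, arXiv:2611.02967.

\bibitem{kr} M.G. Krein, The theory of self-adjoint extensions of
semi-bounded Hermitian transformations and its applications I, Mat.
Sbornik 20 (1947) 431--495.

\bibitem{kn} M.G. Krein and A.A. Nudelman, The Markov Moment Problem and
Extremal Problems, Amer. Math. Soc., Providence, 1977.

\bibitem{le} N.J. Lehmann, Optimale Eigenwerteinschlie{\ss}ungen, Numer.
Math. 5 (1963) 246--272.

\bibitem{pss} B. Passer, O.M. Shalit and B. Solel, Minimal and maximal
matrix convex sets, J. Funct. Anal. 274 (2018) 3197--3253;
arXiv:1706.05654.

\bibitem{pa} V. Paulsen, Completely Bounded Maps and Operator Algebras,
Cambridge Univ. Press, 2002.

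\bibitem{sz} S. Sun and A. Zalar, Matrix Fej\'er--Riesz type theorem for
a union of an interval and a point, arXiv:2507.01357.

\bibitem{zag} S.M. Zagorodnyuk, On the truncated matrix power moment
problem with an open gap, arXiv:1401.5413.

\bibitem{zm} S. Zimmermann and U. Mertins, Variational bounds to
eigenvalues of self-adjoint eigenvalue problems with arbitrary spectrum,
Z. Anal. Anwendungen 14 (1995) 327--345.

\end{thebibliography}

\end{document}
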